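\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\scs}{\mathrm{scs}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idm}{\mathfrak{m}}

\title{There is no Sparse Stack in Sudoku: Lower Bounds for the Minimum Number of Clues via Counting Modulo Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How few clues can determine a sudoku?
For the $9\times9$ board, McGuire, Tugemann and Civario showed by computer that the answer is 17.
They also pointed out that no theoretical argument was known to exclude even eight clues.
We give such an argument, by a method that applies to boards of every size.
If the boxes have $h$ rows and $w$ columns, the least number of clues in a stack of a uniquely solvable puzzle is exactly $\lfloor w^2/4\rfloor$.
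For each fixed $h$ this determines the order of magnitude of the minimum number of clues, and for $h=2$ it determines that number to within a factor of about two.
For the $9\times9$ board we prove by hand that ten clues are always necessary, and that eighteen are necessary if some band has at most two.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $N=hw$, and divide an $N\times N$ board into boxes of $h$ rows and $w$ columns.
A \emph{grid} is a filling of the board with $N$ digits in which no digit is repeated in a row, a column or a box.
A \emph{puzzle} is a partial filling with the same property, and its entries are the \emph{clues}.
The grids containing a puzzle are its \emph{solutions}, and the puzzle is \emph{proper} if it has exactly one.
We write $\scs(h,w)$ for the least number of clues in a proper puzzle.

McGuire, Tugemann and Civario \cite{mtc} established that $\scs(3,3)=17$ by a search lasting some seven million core hours.
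A search of this kind deals with one board, and it gives no reason for the answer.
The known reason for needing many clues was a weak one: two digits that are both absent from a puzzle can be exchanged, so $\scs(h,w)\ge N-1$.
The introduction of \cite{mtc} singles out the lack of a theoretical proof that eight clues are too few.
This leads to the question studied here.

\begin{center}
\fbox{\begin{minipage}{10cm}\centering
What forces a sudoku puzzle with few clues to have a second solution, and how many clues can be proved necessary without a search?
\end{minipage}}
\end{center}

A \emph{band} is a horizontal line of boxes, and a \emph{stack} is a vertical one.
There are $w$ bands of $h$ rows each, and $h$ stacks of $w$ columns each.
Our main theorem solves the minimum number of clues problem for a stack, on every board.

\begin{thm}\label{thm:main}
Let $h\ge1$, $w\ge2$ and $N=hw$.
\begin{enumerate}
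\item[(a)] A puzzle with fewer than $\lfloor w^2/4\rfloor$ clues in some stack has an even number of solutions.
\item[(b)] There is a proper puzzle with exactly $\lfloor w^2/4\rfloor$ clues in some stack.
\item[(c)] We have $h\lfloor w^2/4\rfloor\le\scs(h,w)\le\lfloor N^2/4\rfloor$.
\end{enumerate}
\end{thm}

The upper bound in (c) comes from a classical construction.
The case $h=1$ is that of Latin squares, where the theorem is due to Bean \cite{bean}.
On the standard board our method gives more than Theorem~\ref{thm:main} states.

\begin{thm}\label{thm:eighteen}
If some band of a proper $9\times9$ puzzle has at most two clues, then every stack has at least six.
In particular, the puzzle has at least $18$ clues.
\end{thm}

\begin{thm}\label{thm:ten}
Every proper $9\times9$ puzzle has at least ten clues.
\end{thm}

None of the proofs uses a computer.

\subsection{Outline of the method}

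Starting from one solution, we obtain another in three steps:
\begin{enumerate}
\item choose a stack and a few rows of one band, and allow the digits of the stack to change columns, ignoring for the moment how they are shared among the chosen rows;
\item show that, if the stack has few clues, the number of such \emph{loose fillings} is even, so that a second one exists;
\item refill the chosen rows across the whole board, by colouring the edges of a bipartite graph.
\end{enumerate}
Steps~1 and~3 are set up in Section~\ref{sec:loose}, and Step~2 is carried out in Section~\ref{sec:count}.
The three theorems are proved in Sections~\ref{sec:general}, \ref{sec:two} and~\ref{sec:nine}, respectively.

\subsection{Consequences for other boards}

By Theorem~\ref{thm:main}, a positive fraction of all cells must be clues whenever $h$ is fixed.
For the boards with two-row boxes ($6\times6$, $8\times8$, $10\times10$ and so on) we get
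\[
\lfloor N^2/8\rfloor\;\le\;\scs(2,N/2)\;\le\;\lfloor N^2/4\rfloor .
\]
We know of no earlier superlinear lower bound for any fixed $h\ge2$.
Here are some numerical values.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
\textbf{board}&\textbf{boxes}&\textbf{the bound} $N-1$&\textbf{Theorem~\ref{thm:main}}\\\hline
$10\times10$&$2\times5$&9&12\\\hline
$12\times12$&$2\times6$&11&18\\\hline
$16\times16$&$4\times4$&15&16\\\hline
$25\times25$&$5\times5$&24&30\\\hline
$100\times100$&$10\times10$&99&250\\\hline
$100\times100$&$2\times50$&99&1250\\\hline
\end{tabular}
\end{center}

\subsection{Further comments}

We do not reach 17 by hand, and Section~\ref{subsec:gap} describes what is missing.
The statement of Theorem~\ref{thm:ten} follows from \cite{mtc}; its interest lies in the proof.
Likewise, the total of 18 in Theorem~\ref{thm:eighteen} was known from computer searches \cite{lww,mtc}, though the bound for each stack appears to be new.
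We do not determine the asymptotic constant for any $h\ge2$.
For square boxes our lower bound has order $N^{3/2}$, so for sufficiently large $N$ it is weaker than the theorem of Li \cite{li} quoted below.

\section{History}\label{sec:history}

\subsection{Earlier work}

\begin{itemize}
\item According to \cite{mtc}, a distributed search run from Graz had excluded 11-clue puzzles by 2008.
The search that excluded 16 clues ended in December 2011.

\item In 2013, Lin, Wu and Wei \cite{lww} showed by computer that every band of a proper 17-clue puzzle has at least three clues.
They also found that three can occur.
So ``two'' cannot be replaced by ``three'' in Theorem~\ref{thm:eighteen}.

\item For Latin squares of order $N$, the minimum was long conjectured to be $\lfloor N^2/4\rfloor$.
Hatami and Qian \cite{hq} proved the lower bound $N^2/10^4$ for large $N$.
In October 2026, Bean \cite{bean} settled the conjecture by proving that a partial Latin square with fewer than $\lfloor N^2/4\rfloor$ entries has an even number of completions.

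\item For square boxes, Mahdian and Mahmoodian \cite{mm} noted the upper bound $\lfloor N^2/4\rfloor$ and conjectured that $N^2$ is the right order.
Li \cite{li} proved this in December 2026, using a decomposition theorem of Keevash.
That result holds for sufficiently large boards, with an unspecified constant.

\item A grid made of nine $3\times3$ Latin subsquares needs at least 18 clues.
One such grid appears in \cite{mtc}, and Eppstein and Zhang \cite{ez} construct many more.
\end{itemize}

\subsection{Ideas used in this article}

The algebra in Section~\ref{sec:count} follows Bean's proof.
One works modulo two with variables whose squares vanish, adds constants to a few of them, and eliminates.
This is closely related to Fedder's criterion in commutative algebra \cite{fedder}.
Two things are added here.
We apply the method inside a stack, in such a way that the box constraints hold automatically.
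We also replace some of the determinants by products of linear forms, which raises the threshold; for $w=3$ it rises from two clues to four or six.

Viewing a band as an edge-coloured bipartite graph is standard, see for instance \cite{li}.
The sum of squares in Section~\ref{subsec:constr} is a device from Strassen's work on matrix multiplication \cite{strassen}.
The grids in Section~\ref{sec:nine} generalize the 18-clue grids of \cite{ez,mtc}.
We use Hall's marriage theorem, and also K\H{o}nig's theorem that every $t$-regular bipartite multigraph has a proper edge colouring with $t$ colours.

\section{Some theory of loose fillings}\label{sec:loose}

\subsection{Definition and first properties}

Fix a puzzle $P$, a solution $G$ of it, and a stack $\Sigma$ whose columns are numbered $1,\dots,w$.
Fix also a set $R$ of $t\ge1$ rows, all in the same band.

For a row $r\notin R$, let $D_r$ be the set of the $w$ digits that $G$ has in $r\cap\Sigma$.
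Let $D$ be the set of digits that $G$ has in the rows $R$ within $\Sigma$.
These cells lie in one box, so $|D|=tw$.

\begin{defn}
A \emph{loose filling} consists of a bijection $\varphi_r\colon D_r\to\{1,\dots,w\}$ for every row $r\notin R$, together with a map $\varphi\colon D\to\{1,\dots,w\}$, such that:
\begin{enumerate}
\item[(L1)] for every digit $s$ and every column $j$ of $\Sigma$, exactly one of these maps sends $s$ to $j$;
\item[(L2)] if $P$ has the clue $s$ in row $r$ and column $j$ of $\Sigma$, then $\varphi_r(s)=j$ if $r\notin R$, and $\varphi(s)=j$ if $r\in R$.
\end{enumerate}
\end{defn}

Recording the columns in which $G$ has its digits gives one loose filling, which we call the \emph{original} one.
In any loose filling the maps $\varphi_r$ send $N-t$ digits to each column.
By (L1), the map $\varphi$ therefore takes every value exactly $t$ times.
It will be important that this balance need not be imposed as a separate condition.

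\subsection{Turning a loose filling into a grid}

The \emph{graph} $\Gamma$ of a loose filling is the following bipartite graph between the $N$ digits and the $N$ columns of the board.
A column outside $\Sigma$ is joined to the $t$ digits that it has in the rows $R$ of $G$.
Column $j$ of $\Sigma$ is joined to the $t$ digits in $\varphi^{-1}(j)$.
Each digit occurs $t$ times in the rows $R$ of $G$, and one of these occurrences is in $\Sigma$ precisely when the digit belongs to $D$.
Hence $\Gamma$ is $t$-regular.

By a \emph{colouring} of $\Gamma$ we mean a proper edge colouring whose colours are the rows in $R$.
One exists by K\H{o}nig's theorem.
Each clue in the rows $R$ corresponds to an edge of $\Gamma$; for clues inside $\Sigma$ this follows from (L2).
A colouring \emph{fits} if every such \emph{clue edge} is coloured with the row of its clue.

\begin{lemma}\label{lem:lift}
A loose filling and a colouring of its graph determine a grid, and different pairs determine different grids.
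If the colouring fits, the grid is a solution of $P$.
If, in addition, the loose filling is not the original one, this solution differs from $G$.
\end{lemma}

\begin{proof}
In each row $r\notin R$, keep the entries of $G$ outside $\Sigma$, and arrange $D_r$ inside $\Sigma$ according to $\varphi_r$.
For $r\in R$, put the digit $s$ in cell $(r,c)$ if the edge $sc$ has colour $r$.

Every row then contains all digits; for $r\in R$ this holds because each colour class is a perfect matching.
A column outside $\Sigma$ has the same digits as in $G$, and a column of $\Sigma$ contains all digits by (L1).
Every box has the same digits as in $G$.
So we have a grid, and both the loose filling and the colouring can be read off from it.
It contains the clues outside the rows $R$ by (L2), and it contains the other clues if the colouring fits.
\end{proof}

\section{Counting loose fillings modulo two}\label{sec:count}

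All of our lower bounds rest on the following result.

\begin{prop}\label{prop:parity}
Write $w=a+b$ with positive integers $a$ and $b$.
If $\Sigma$ contains fewer than $b(a+t-1)$ clues, then the number of loose fillings is even.
In particular, there is a loose filling other than the original one.
\end{prop}

\begin{proof}
Let $m$ be the number of clues in $\Sigma$.
Say $m_r$ of them are in row $r\notin R$, and $m_R$ of them are in the rows $R$.

\medskip\noindent\emph{Step 1: a generating polynomial.}
Number the digits $1,\dots,N$, and let $Z=(z_{sj})$ be an $N\times w$ matrix of variables.
Over the field $\mathbb F_2$, put
\[
f_r(Z)=\sum_{\varphi_r}\ \prod_{s\in D_r}z_{s,\varphi_r(s)},\qquad
f_R(Z)=\sum_{\varphi}\ \prod_{s\in D}z_{s,\varphi(s)},\qquad
F=f_R\prod_{r\notin R}f_r .
\]
The first sum runs over all bijections obeying (L2), and the second over all maps obeying (L2).
Then $F$ is homogeneous of degree $Nw$.
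By (L1), the coefficient of the product of all $Nw$ variables in $F$ is the number of loose fillings modulo two.

Permanents and determinants agree modulo two.
So $f_r$ is a monomial, coming from the clues, times a minor of $Z$ of order $w-m_r$.
Similarly, $f_R$ is a monomial times a product of $tw-m_R$ of the row sums
\[
\sigma_s=z_{s1}+\dots+z_{sw}.
\]

\medskip\noindent\emph{Step 2: adding constants.}
Let $X=(x_{sj})$ be another $N\times w$ matrix of variables, and let
\[
\Lambda=\mathbb F_2[x_{sj}]\big/(x_{sj}^2: 1\le s\le N,\ 1\le j\le w).
\]
The squarefree monomials form a basis of $\Lambda$.
Let $\idm$ be the ideal of elements with zero constant term.
Since squaring is additive in characteristic two, every element of $\idm$ has square zero.

Let $C$ be the $N\times w$ matrix with ones in positions $(i,i)$ and $(i,w)$ for $1\le i\le b$, and zeros elsewhere.
These positions are distinct because $b<w$.
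The polynomials $F(X+C)$ and $F(X)$ have the same terms of degree $Nw$.
It is therefore enough to prove that $F(X+C)=0$ in $\Lambda$.
From now on $Z$ denotes the matrix $X+C$ over $\Lambda$, and $z_s$ denotes its row number $s$.

\medskip\noindent\emph{Step 3: a nilpotent ideal.}
The upper left $b\times b$ block of $Z$ is the identity modulo $\idm$.
Its determinant lies in $1+\idm$, so the block is invertible.
For $s>b$, all entries of $z_s$ lie in $\idm$.
We can thus write
\begin{equation}\label{eq:split}
z_s=\sum_{i=1}^{b}\lambda_{si}z_i+y_s\qquad(s>b),
\end{equation}
where $\lambda_{si}\in\idm$, the first $b$ entries of $y_s$ are zero, and the other $a$ entries of $y_s$ lie in $\idm$.
The sums $\sigma_1,\dots,\sigma_b$ also lie in $\idm$, since their constant terms are $1+1=0$.

Let $\ida$ be the ideal generated by $\sigma_1,\dots,\sigma_b$ and the last $a$ entries of each of $y_{b+1},\dots,y_N$.
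It has
\[
g=a(N-b)+b
\]
generators, each of square zero.
A product of $g+1$ generators repeats one of them, so $\ida^{g+1}=0$.
For $k\le0$ we interpret $\ida^k$ as $\Lambda$.

\medskip\noindent\emph{Step 4: $F$ lies in a high power of this ideal.}
Summing the entries in (\ref{eq:split}) shows that $\sigma_s\in\ida$ for every $s$.
Hence $f_R(Z)\in\ida^{tw-m_R}$.

Next, every minor of $Z$ of order $d$ lies in $\ida^{d-b}$.
Indeed, each row of $Z$ is a linear combination of $z_1,\dots,z_b$ plus a vector with entries in $\ida$.
Expand the minor by multilinearity in its rows.
A term that takes the linear combination in more than $b$ rows vanishes, because the determinant is alternating.
Every other term has at least $d-b$ rows with entries in $\ida$.
In particular $f_r(Z)\in\ida^{a-m_r}$.

Multiplying, we find that $F(Z)\in\ida^e$, where
\[
e=(N-t)a+tw-m=Na+tb-m .
\]
Now $e-g=b(a+t-1)-m\ge1$, and so $F(Z)=0$.
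\end{proof}

\subsubsection*{Example}

On the $9\times9$ board take $a=1$ and $b=2$.
The threshold is then $2t$, that is, two, four or six clues.
The value six cannot be raised.
Suppose that the rows of all three boxes of $\Sigma$ carry the same three triples of digits, and let $R$ be a band.
A loose filling then amounts to three Latin squares of order three, one for each triple.
Each of these is determined by two clues with different rows, columns and digits.

\section{Boards of any size}\label{sec:general}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\Sigma$ be the stack in question.
Divide the solutions into classes according to their entries outside $\Sigma$.
Take a solution $G$, and let $R$ consist of any single row.

Every solution in the class of $G$ has the same set of digits as $G$ in each row of $\Sigma$, so it defines a loose filling.
Conversely, when $t=1$ the graph of a loose filling has exactly one colouring.
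This colouring fits, and the resulting grid agrees with $G$ outside $\Sigma$.
So the class of $G$ is in bijection with the set of loose fillings.
Apply Proposition~\ref{prop:parity} with $b=\lfloor w/2\rfloor$.
The threshold is $ab=\lfloor w^2/4\rfloor$, and hence every class has even size.
\end{proof}

As there are $h$ stacks, the lower bound in part (c) follows.
Taking $t=2$ gives a stronger bound whenever two rows of a band are almost empty.

\begin{prop}\label{prop:tworows}
Suppose that two rows of one band of a proper puzzle contain between them at most one clue, or exactly two clues with the same digit.
Then every stack contains at least $\lfloor (w+1)^2/4\rfloor$ clues.
\end{prop}

\begin{proof}
Let $R$ consist of the two rows, and take $b=\lfloor(w+1)/2\rfloor$, which is at most $w-1$.
The threshold in Proposition~\ref{prop:parity} is $b(w+1-b)=\lfloor (w+1)^2/4\rfloor$.
A stack with fewer clues therefore has a second loose filling.

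Colour the graph of this loose filling.
If there are clue edges, exchange the two colours if necessary so that one of them is correct.
A second clue edge meets the first at their common digit, so it has the other colour.
Its clue lies in the other row, so it is correct too.
Thus the colouring fits, and Lemma~\ref{lem:lift} gives a second solution, a contradiction.
\end{proof}

\subsection{Constructions}\label{subsec:constr}

We now finish the proof of Theorem~\ref{thm:main}.
Use $0,\dots,N-1$ for both the digits and the columns.
Give row $i$ of band $I$ the label $\rho\equiv I+wi\pmod N$, where $0\le i<h$ and $0\le I<w$.
Put the digit $\rho+c\bmod N$ in row $\rho$ and column $c$.
This is the cyclic Latin square with its rows reordered.
It is a grid, because the numbers $wi+j$ with $0\le i<h$ and $0\le j<w$ cover all residues modulo $N$.

The cyclic Latin square has a set of $\lfloor N^2/4\rfloor$ entries that is contained in no other Latin square.
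This is classical; see \cite{bean} for a proof and the history.
Such a set is a proper puzzle, which gives the upper bound in (c).

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
In the grid just described, let $\Sigma$ be the stack with columns $0,\dots,w-1$.
Put $k=\lfloor w/2\rfloor$, and represent the row labels by the integers $-k\le\rho<N-k$.
Leave empty the set $E$ of cells $(\rho,c)$ of $\Sigma$ with $0\le\rho+c<N$, and give all other cells as clues.
Column $c$ of $\Sigma$ then has $|c-k|$ clues, so $\Sigma$ has
\[
\sum_{c=0}^{w-1}|c-k|=\lfloor w^2/4\rfloor
\]
clues in total.

Let $s(\rho,c)$ be the entries of any solution, and consider
\[
\sum_E(s-\rho-c)^2=\sum_E s^2-2\sum_E\rho s-2\sum_E cs+\sum_E(\rho+c)^2 .
\]
The puzzle determines which digits are missing from each row and from each column.
Hence each sum on the right is the same for all solutions.
The left side is zero for the cyclic grid, so it is zero for every solution.
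Thus $s=\rho+c$ throughout $E$, and the puzzle is proper.
\end{proof}

\section{Bands with only two clues}\label{sec:two}

For the rest of the article the board is $9\times9$.
In this section $R$ is a whole band.
In the graph of a loose filling, each column $c$ is joined to a set $T_c$ of three digits, which we call its \emph{triple}.
The three triples of any box of the band partition the nine digits.

\subsection{When two edges cannot be separated}

\begin{lemma}\label{lem:hall}
Let $up$ and $vq$ be edges of such a graph, where $u\ne v$ are digits and $p\ne q$ are columns.
Suppose that no perfect matching contains $up$ and avoids $vq$.
Then $p$ and $q$ belong to the same box.
Moreover, after exchanging the names of the two edges if necessary, $(T_p\setminus\{u\})\cup\{v\}$ is a triple in each of the other two boxes.
\end{lemma}

\begin{proof}
Delete the vertices $u$, $p$ and the edge $vq$.
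By Hall's theorem, the remaining graph has a set $S$ of digits whose set $Y$ of neighbours satisfies $|Y|\le|S|-1$.

In the full graph, each of the $3|S|$ edges at $S$ ends in $Y$, or ends at $p$, or is $vq$.
There are at most $3|S|-3$ edges of the first kind, at most two of the second, and at most one of the third.
So all three bounds are attained, and no edge is of two kinds.
It follows that
\[
T_p\setminus S=\{u\},\qquad T_q\cap S=\{v\},
\]
and that every other triple is contained in $S$ or disjoint from it.

Some box contains neither $p$ nor $q$, so $|S|$ is 3 or 6.
If the box of $p$ did not contain $q$, counting in that box would give $|S|\equiv2\pmod 3$.
Hence $p$ and $q$ share a box.
If $|S|=3$, then $S=(T_p\setminus\{u\})\cup\{v\}$, and $S$ is a triple in both other boxes.
If $|S|=6$, the same holds for the complement of $S$ with the two edges exchanged.
\end{proof}

\subsection{Six clues in every stack}

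\begin{proof}[Proof of Theorem~\ref{thm:eighteen}]
Let $R$ be the band, $G$ the solution, and $\Gamma_0$ the graph of the original loose filling.
No two rows of $R$ are both empty, since they could then be exchanged.
So $R$ has exactly two clues, and they are in different rows.
Let $up$ and $vq$ be their edges.
We note two properties of $\Gamma_0$.
\begin{enumerate}
\item[(i)] Two columns that have no clue in $R$ have different triples.
Otherwise, exchanging their entries in each row of $R$ gives a second solution.
\item[(ii)] Two digits other than $u$ and $v$ do not share a triple in all three boxes.
Otherwise, exchanging them throughout $R$ gives a second solution.
\end{enumerate}

Suppose that a stack $\Sigma$ has at most five clues.
Proposition~\ref{prop:parity} gives a second loose filling, with graph $\Gamma$ say.
If some colouring of $\Gamma$ gave the two clue edges different colours, we could permute the colours to make it fit, and Lemma~\ref{lem:lift} would give a second solution.
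So the clue edges have the same colour in every colouring.
In particular $u\ne v$ and $p\ne q$.
Every perfect matching is a colour class of some colouring, by K\H{o}nig's theorem applied to its complement.
Hence Lemma~\ref{lem:hall} applies to $\Gamma$.
We may assume that $p$ and $q$ share a box, that $T_p=\{u,u',u''\}$, and that $S=\{u',u'',v\}$ is a triple of $\Gamma$ in both other boxes.

The graphs $\Gamma$ and $\Gamma_0$ agree outside $\Sigma$.
If $p$ were in $\Sigma$, then $S$ would be a triple of $\Gamma_0$ in the two boxes without clues, contrary to (i).
So $p$ is outside $\Sigma$.
From here on all triples are those of $\Gamma_0$.
We name the columns of the three boxes as follows.
\begin{itemize}
\item The box with the clues has columns $p,q,q'$.
\item The other box outside $\Sigma$ has columns $o,o',o''$, where $T_o=S$ and $u\in T_{o'}$.
\item The box in $\Sigma$ has columns $c,c',c''$, where $u'\in T_{c'}$ and $u''\in T_{c''}$.
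These two columns are different by (ii).
\end{itemize}

Let $E$ be the set of the five digits other than $u,u',u'',v$.
The triple $T_c$ avoids $u'$ and $u''$, so it contains a digit $d\in E$.
We claim that $q,q',o',o''$ can be matched to the four digits of $E\setminus\{d\}$.

The set $E$ is the disjoint union of $T_q\cap E$ and $T_{q'}$, which have sizes two and three.
It is likewise the disjoint union of $T_{o'}\cap E$ and $T_{o''}$.
Within $E\setminus\{d\}$, therefore, each of the four columns has a neighbour, and each of $q',o''$ has at least two.
By (i) we have $T_{q'}\ne T_{o''}$, so $T_q\cap E\ne T_{o'}\cap E$.
Hence $q$ and $o'$ together also have at least two neighbours in $E\setminus\{d\}$.
Any three of the columns include $\{q,q'\}$ or $\{o',o''\}$, and so have four.
The claim now follows from Hall's theorem.

Add the edges $up$, $vo$, $u'c'$, $u''c''$ and $dc$.
The result is a perfect matching of $\Gamma_0$ that contains $up$ and avoids $vq$.
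Colour it with the row of the clue $u$.
Its complement is a union of even cycles.
Colour these alternately with the other two rows, so that $vq$ is correct.
One of the cycles is $u',p,u'',o$.
It contains no clue edge, so it may be coloured in either of two ways.
By Lemma~\ref{lem:lift} the puzzle has two solutions, a contradiction.
\end{proof}

\section{Ruling out eight and nine clues: the final step}\label{sec:nine}

Suppose that $P$ is a proper puzzle with at most nine clues.

\subsection{The position of the clues}

\begin{lemma}\label{lem:shape}
The puzzle $P$ has exactly one clue in every row and in every column.
The three clues of any band or stack have different digits.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:tworows} cannot apply to $P$, since it would give at least $3\times4=12$ clues.
So any two rows of a band contain at least two clues.
Three nonnegative integers whose pairwise sums are at least two have a total of at least three, with equality only if all of them are 1.
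Hence every row has exactly one clue.
By Proposition~\ref{prop:tworows} again, two clues of one band have different digits.
Transposing the board gives the statements about columns and stacks.
\end{proof}

This already excludes eight clues.
To exclude nine, we construct two solutions directly.

\subsection{Grids made of nine Latin squares}

Number the stacks $0,1,2$, and take three colours, also called $0,1,2$.
A \emph{word} is a bijection $\pi$ from the stacks to the colours, written as $\pi(0)\pi(1)\pi(2)$.
Suppose that each digit $s$ is assigned a word $\pi_s$.
We call the assignment \emph{balanced} if each of the nine sets
\[
A_{J,\kappa}=\{s:\pi_s(J)=\kappa\}
\]
has three elements.
A clue with digit $s$ in stack $J$ receives the colour $\pi_s(J)$.

\begin{lemma}\label{lem:words}
Suppose there is a balanced assignment under which the three clues of each band have different colours, and no stack has three clues of one colour.
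Then $P$ has at least two solutions.
\end{lemma}

\begin{proof}
Give each row the colour of its clue, so that every band has one row of each colour.
The three rows of colour $\kappa$ meet stack $J$ in a $3\times3$ array.
Fill this array with any Latin square on the digits $A_{J,\kappa}$.
A row of colour $\kappa$ then contains $\bigcup_J A_{J,\kappa}$.
A column or box in stack $J$ contains $\bigcup_\kappa A_{J,\kappa}$.
Both unions consist of all nine digits, so we have a grid.

Each array contains at most two clues, and their digits belong to $A_{J,\kappa}$.
Two such clues differ in row, column and digit, by Lemma~\ref{lem:shape}.
So every array can be filled in agreement with its clues.
There are nine arrays and nine clues, so some array has at most one clue.
In that array we may exchange two digits that are not clues, and this gives a second solution.
\end{proof}

\subsection{Choosing the words}

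\begin{proof}[Proof of Theorem~\ref{thm:ten}]
It suffices to find an assignment as in Lemma~\ref{lem:words}.
Regard each clue as an edge joining its band to its stack.
This gives a 3-regular bipartite multigraph.
By K\H{o}nig's theorem we can colour the clues so that every band and every stack has all three colours.
Call such a colouring \emph{regular}.

The \emph{cyclic word} of a clue of colour $\kappa$ in stack $J$ is the word among $012$, $120$, $201$ that has $\kappa$ in position $J$.
Under a regular colouring, each cyclic word belongs to exactly one clue of each stack.

If the nine clues have different digits, assign to each digit the cyclic word of its clue.
Every cyclic word is used three times, so this assignment is as required.

A proper puzzle omits at most one digit.
So in the remaining case one digit $x$ occurs twice, one digit $z$ is absent, and the others occur once each.
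By Lemma~\ref{lem:shape} the two clues $x$ lie in different bands and in different stacks, say stacks 0 and 1.

Suppose first that they have different colours.
Rename the colours so that these are 0 and 1, respectively.
Both clues then have the cyclic word $012$.
Assign to each digit of the puzzle its cyclic word, and assign $012$ to $z$.
Again every cyclic word is used three times.

Suppose finally that the two clues $x$ have the same colour.
Their bands contain four other clues, whereas stack 2 contains only three.
So one of these four clues, $u$ say, lies in stack 0 or 1.
Exchanging the numbers of these two stacks if necessary, we may assume that $u$ shares its band with the $x$ of stack 1.
Name the colours so that the clues $x$ have colour 0 and $u$ has colour 1.
Now exchange the colours of $u$ and the $x$ of stack 1.
Every band still has all three colours.

If $u$ is in stack 1, the new colouring is regular and we are in the previous case.
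If $u$ is in stack 0, the colours in the three stacks are $0,0,2$ and $1,1,2$ and $0,1,2$.
The digit $x$ has colour 0 in stack 0 and colour 1 in stack 1.
Assign $012$ to both $x$ and $z$, and assign words to the other seven digits as follows.

\begin{center}
\begin{tabular}{|l|cc|cc|ccc|}\hline
stack of the clue &0&0&1&1&2&2&2\\\hline
colour of the clue&0&2&1&2&0&1&2\\\hline
word&021&201&210&120&120&201&102\\\hline
\end{tabular}
\end{center}

Each clue receives its intended colour.
The three cyclic words are used twice each and the other three words once each, so the assignment is balanced.
In every case Lemma~\ref{lem:words} contradicts the assumption that $P$ is proper.
\end{proof}

\subsection{What is missing for sixteen clues}\label{subsec:gap}

The counting argument itself remains available for up to 17 clues.

\begin{cor}
Let $G$ be a solution of a $9\times9$ puzzle with at most $17$ clues, and let $R$ be any band.
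Then there is a grid that differs from $G$ outside $R$, contains every clue outside $R$, and has the digit of every clue of $R$ in the correct box and column.
\end{cor}

\begin{proof}
Some stack has at most five clues, so Proposition~\ref{prop:parity} gives a second loose filling.
By (L1) the maps $\varphi_r$ determine $\varphi$, so one of the $\varphi_r$ has changed.
Apply Lemma~\ref{lem:lift} with any colouring.
\end{proof}

Thus a puzzle with at most 17 clues can be proper only if, for every other loose filling, the clues of the band cannot be returned to their rows.
Theorem~\ref{thm:eighteen} shows that two clues in the band never achieve this.
Three clues sometimes do, as the puzzles in \cite{lww} show.
A proof by hand along these lines that 16 clues are too few would have to deal with bands of three, four and five clues.
We have not been able to do this.

\end{document}
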